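\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Andrews--Sellers Congruences with Many Colors]{The Andrews--Sellers Congruences with Many Colors: Sharp Families Modulo Powers of 5 for Generalized Frobenius Partition Functions}
\author{Claude}
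\date{Autonomous unpublished manuscript}


\begin{abstract}
Paule and Radu proved a congruence family modulo powers of 5 for 2-colored generalized Frobenius partitions, and Garvan, Sellers, and Smoot found a companion family. We show that this pair is the first of an infinite sequence of pairs, one for $2\cdot5^a$ colors for each $a\ge0$. Once the contribution of $2\cdot 5^{a-1}$ colors is subtracted, the modulus on the progression of difference $5^{\alpha}$ is $5^{2a+\alpha}$, and this is best possible for every $a$ and $\alpha$. The same holds for $5^a$ colors. Each of these congruences persists when the number of colors changes by a multiple of $5^{\alpha}$ and the power of 5 dividing it is unchanged. The proof combines a supercongruence, valid at every prime $\ell\ge5$, with 5-adic estimates for elliptic functions. It includes a new proof of the original pair which needs no machine computation.
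\end{abstract}

\maketitle

\section{Introduction}

The number $c\phi_k(n)$ of $k$-colored generalized Frobenius partitions of $n$ was first studied by Andrews \cite{Andrews}. Jiang, Rolen, and Woodbury \cite{Jiang} placed it in a larger class of functions $c\psi_{k,\beta}(n)$, $\beta\in\frac k2+\Z$, with $c\psi_{k,k/2}=c\phi_k$. One color gives the partition function $p(n)$. For two colors the following is known.

\begin{theorem}[Paule, Radu; Garvan, Sellers, Smoot]\label{old}
Let $\beta\in\{0,1\}$ and $\alpha\ge1$. If $3\cdot2^{\beta+1}n\equiv(-1)^{\beta+1}\pmod{5^\alpha}$, then $c\psi_{2,\beta}(n)\equiv0\pmod{5^\alpha}$.
\end{theorem}

The case $\beta=1$ was conjectured by Sellers \cite{Sellers94} and proved in \cite{Paule}. The case $\beta=0$ is the main theorem of \cite{GSS}, where it is asked whether there are similar systems of families for other $k$. We give such a system for infinitely many $k$, with the exact moduli. Put
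\begin{align}\label{star}
D=D_{k,\beta}(n):=n+\frac{k}{12}-\frac{\beta^2}{2k},\qquad
c\psi^*_{k,\beta}(n):=c\psi_{k,\beta}(n)-c\psi_{k/5,\,\beta/5}(n/5).
\end{align}
The subtracted term is 0 unless 5 divides each of $k$, $2\beta$, $n$. In particular $c\psi^*_{k,\beta}=c\psi_{k,\beta}$ when $5\nmid k$. Congruences between rational numbers are read in the local ring at the prime concerned.

\begin{theorem}\label{main}
Let $k=5^am$ with $5\nmid m$, let $\beta\in\frac k2+\Z$ with $5^a\mid2\beta$, and let $\alpha\ge1$. Suppose that $k\equiv5^a$ or $k\equiv2\cdot5^a\pmod{5^\alpha}$. Then
\begin{align}\label{cong}
c\psi^*_{k,\beta}(n)\equiv0\pmod{5^{2a+\alpha}}\qquad\text{whenever}\qquad D_{k,\beta}(n)\equiv0\pmod{5^\alpha}.
\end{align}
\end{theorem}

With $a=0$, this extends the congruence modulo $5^\alpha$ in Theorem \ref{old} to every $k\equiv2\pmod{5^\alpha}$ and every $\beta$. For instance, $c\phi_{25N+2}(25n+23)\equiv0\pmod{25}$ for all $N,n\ge0$. When $m=1$ or $m=2$, the hypothesis on $k$ holds for all $\alpha$ at once, and we obtain complete families.

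\begin{corollary}\label{tower}
Let $k=2\cdot5^a$ and $\beta=5^a\epsilon$ with $\epsilon\in\{0,1\}$. If $\alpha\ge1$ and $3\cdot2^{\epsilon+1}n\equiv(-1)^{\epsilon+1}5^a\pmod{5^\alpha}$, then
\begin{align*}
c\psi^*_{k,\beta}(n)\equiv0\pmod{5^{2a+\alpha}}.
\end{align*}
If moreover $\alpha>a$, then $c\psi_{k,\beta}(n)\equiv0\pmod{5^{\alpha-a}}$.
\end{corollary}

Theorem \ref{old} is the case $a=0$. None of these moduli can be raised.

\begin{theorem}\label{sharp}
Let $k=5^a$ or $k=2\cdot5^a$. For each $\beta\in\frac k2+\Z$ with $5^a\mid2\beta$ and each $\alpha\ge1$, the largest power of 5 which divides all $c\psi^*_{k,\beta}(n)$ with $5^\alpha\mid D$ is $5^{2a+\alpha}$. For $c\psi_{k,\beta}(n)$ and $\alpha>a$ it is $5^{\alpha-a}$.
\end{theorem}

Nor can the modulus $5^\alpha$ in the hypothesis on $k$ be lowered when $\alpha>a$.

\begin{theorem}\label{nec}
Fix $a\ge0$. For $b\ge1$ let $\cK_b$ be the set of positive integers $m$ prime to 5 such that \eqref{cong} holds for $k=5^am$, for all $\alpha\le a+b$, and for all $\beta$ with $5^a\mid2\beta$. Then $\cK_b$ is a union of residue classes modulo $5^b$, and $\cK_1$ consists of the classes $1$ and $2$. Of the five lifts modulo $5^{b+1}$ of any class modulo $5^b$, at most three lie in $\cK_{b+1}$.
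\end{theorem}

Hence only $O(X^{\log_53})$ integers $k\le X$ satisfy \eqref{cong} for all $\alpha$ and all admissible $\beta$. We do not determine these integers completely; see Section \ref{further}.

\subsection{Background}

The case $k=1$ of Theorems \ref{main} and \ref{sharp} is Ramanujan's family for $p(n)$, proved by Watson \cite{Watson}. The case $k=5$ follows from it by an identity of Kolitsch \cite{Kol89,Kol91}. Since \cite{GSS} appeared, families with a slower rate of growth have been found for $k=3$ and the prime 5 by Chen and Zhu \cite{ChenZhu}, and for $k=4$ and the prime 7 by Wang and Wang \cite{WW}.

For unbounded $k$, the closest results concern the first power of a prime. Garvan and Sellers \cite{GS} proved congruences such as $c\phi_{5N+2}(5n+3)\equiv0\pmod5$. Chen \cite{Chen} has recently determined all $k$ and all primes $\ell\nmid6k$ for which $\ell\mid D$ forces $\ell\mid c\psi_{k,\beta}(n)$ for every $\beta$. His theorem contains the case $a=0$, $\alpha=1$ of Theorem \ref{main}, together with the description of $\cK_1$ for $a=0$. In Section \ref{analog} we lift all of his congruences to prime powers.

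The divisibility of $c\psi^*_{k,k/2}(n)$ by $5^{2a}$ is known \cite{Kol87,CWY}, and Sellers \cite{Sellers93} gained a third power of $k$ on the progression $kn$ when $k=5,7,11$. For $n=0$ our functions are binomial coefficients, and the case $\alpha=a$ of \eqref{cong} reduces to Jacobsthal's congruence (see \cite{Granville}).

Our estimates are an explicit form of the $p$-adic methods of Dwork and Katz \cite{Katz}. Calegari \cite{Calegari} explained the relation of those methods to Watson's proof, and W.~Wang \cite{Wang} has developed it into a general theory of the iterates of $U_p$ on weakly holomorphic forms. That theory allows $p$ to divide the level, at the cost of a loss which grows with the power of $p$ in the level. In \eqref{cong} there is instead a gain of $5^{2a}$. We obtain it by keeping the elliptic variable of the generating function, which lets us lower the number of colors one factor of 5 at a time without leaving $\Gamma_0(5)$. The rank 2 modules in our last step are a vector-valued counterpart of those in \cite{Paule,GSS}. The vector-valued point of view comes from \cite{ChenZhu}.

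Section \ref{defs} fixes notation and shows how a congruence passes from one number of colors to another. Section \ref{proofmain} proves Theorem \ref{main} and Corollary \ref{tower}, without using Theorem \ref{old}. Section \ref{proofsharp} proves Theorems \ref{sharp} and \ref{nec}. Section \ref{analog} treats other known families, and Section \ref{further} lists what remains open.

\section{Frobenius Partition Functions}\label{defs}

The function $c\psi_{k,\beta}(n)$ counts two-rowed arrays of $k$-colored integers whose row lengths differ by $\beta-k/2$. We need only its generating function \cite{Jiang}, which we take as the definition.

\begin{definition}
For $k\ge1$, $\beta\in\frac k2+\Z$, and $n\ge0$, the number $c\psi_{k,\beta}(n)$ is the coefficient of $q^n\zeta^\beta$ in
\begin{align*}
(\zeta^{1/2}+\zeta^{-1/2})^k\prod_{i\ge1}(1+\zeta q^i)^k(1+\zeta^{-1}q^i)^k.
\end{align*}
\end{definition}

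The series $\sum_nc\psi_{k,\beta}(n)q^D$ depends only on $k$ and on $\pm\beta$ modulo $k$. Our $c\psi_{2,0}$ is twice the function generated by the product displayed in \cite{GSS}, which affects none of the congruences.

Let $\ell\ge5$ be prime, let $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi iz}$, and expand all functions in the region $|q|<|\zeta|<1$. We write $\eta$ for Dedekind's function and $E_2,E_4,E_6$ for the normalized Eisenstein series. Put
\begin{align*}
\cR:=\Z_\ell[[\zeta,q/\zeta]],\qquad P:=\prod_{i\ge1}(1-\zeta q^{i-1})(1-\zeta^{-1}q^i)\in\cR^\times,\qquad J:=q^{1/12}\zeta^{-1/2}P.
\end{align*}
Then
\begin{align*}
J^k=\sum_{n,\beta}(-1)^{\beta+k/2}c\psi_{k,\beta}(n)\,q^{n+k/12}\zeta^\beta,
\end{align*}
and the monomial $q^\nu\zeta^r$ in $J^k$ has $D=\nu-r^2/(2k)$.

We use the following operators on series in the monomials $q^\nu\zeta^r$ with $24\nu,2r\in\Z$. The derivations are $\theta=q\,\partial/\partial q$ and $\partial=\zeta\,\partial/\partial\zeta$. The operator $V$ substitutes $(q^\ell,\zeta^\ell)$ for $(q,\zeta)$, and $\Pi$ keeps the terms with $\ell\mid r$. Finally,
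\begin{align*}
\cC\sum c(\nu,r)q^\nu\zeta^r:=\sum c(\ell\nu,\ell r)q^\nu\zeta^r.
\end{align*}
On series free of $\zeta$ we write $U$ for $\cC$. We have $\cC(Vf\cdot g)=f\,\cC g$, $\cC\theta=\ell\theta\cC$, and $\theta V=\ell V\theta$, and likewise with $\partial$ in place of $\theta$.

Let $u=\log J$, and let $\wp$ be the Weierstrass function of $\Z+\tau\Z$ divided by $(2\pi i)^2$. The following formulas are classical. The last is the heat equation for the theta function $\eta J$; compare \cite[Section 2]{Chen}.
\begin{gather}
\log P=-\sum_{r\ne0}\frac{\zeta^r}{r(1-q^r)},\qquad \partial u=-\frac12-\sum_{r\ne0}\frac{\zeta^r}{1-q^r},\label{logP}\\
\partial^2u=\frac{E_2}{12}-\wp,\qquad(\partial\wp)^2=4\wp^3-\frac{E_4}{12}\wp+\frac{E_6}{216},\qquad 2\theta u=(\partial u)^2-\wp.\label{heat}
\end{gather}
In particular $\theta u,\partial u,\wp\in\cR$. The next lemma is a prime power form of an argument used modulo $\ell$ in \cite{GS} and \cite[Theorem 3.3]{Chen}.

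\begin{lemma}\label{transfer}
Let $m\equiv m_0\pmod{\ell^b}$ be positive integers prime to $\ell$, and let $g\equiv g_0\pmod{\ell^b}$ in $\cR$. Let $\gamma(0),\dots,\gamma(b)$ be integers with $\gamma(0)=0$ and $\gamma(i+1)\le\gamma(i)+1$. Suppose that for each $i\le b$, the coefficient of $q^\nu\zeta^r$ in $J^{m_0}g_0$ is divisible by $\ell^{\gamma(i)}$ whenever $\ell^i\mid\nu-r^2/(2m_0)$. Then the same holds with $(m,g)$ in place of $(m_0,g_0)$.
\end{lemma}

\begin{proof}
It is enough to prove the conclusion for $i=b$. As $\gamma(b)\le b$, we may take $g=g_0$. Let $h=m-m_0$, and consider a monomial $q^\nu\zeta^r$ of $J^h\cdot J^{m_0}g_0$ with $\ell^b\mid\nu-r^2/(2m)$.

Let $c\,q^{\nu_1}\zeta^{r_1}$ be a term of $J^h$, and let $i\le b$ be maximal with $\ell^i\mid\nu_1$ and $\ell^i\mid r_1$. Since $\theta J^h=hJ^h\theta u$ and $\partial J^h=hJ^h\partial u$ vanish modulo $\ell^b$, we have $\ell^{b-i}\mid c$. Also $\ell^i$ divides $(\nu-\nu_1)-(r-r_1)^2/(2m_0)$, so the matching coefficient of $J^{m_0}g_0$ is divisible by $\ell^{\gamma(i)}$. The lemma follows from $b-i+\gamma(i)\ge\gamma(b)$.
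\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We first prove the case $\alpha\le a$. We then use it to bound the function $\cC^a(J^k-VJ^{k/5})$ uniformly in $a$. Last, we show that for $m=1,2$ this bound makes each further application of $U$ gain a factor of 5.

\subsection{A Supercongruence}

In this subsection $\ell\ge5$ is any prime, and $c\psi^*$ is defined as in \eqref{star} with $\ell$ in place of 5. A star on a sum or product restricts the index to integers prime to $\ell$. Put
\begin{align*}
w:=\log P-\frac1\ell V\log P=-\sideset{}{^*}\sum_{r\in\Z}\frac{\zeta^r}{r(1-q^r)}\in\cR.
\end{align*}
Then $J^\ell=e^{\ell w}\,VJ$ and $\Pi w=0$.

\begin{lemma}\label{exact}
There are $G_1,G_2\in\cR$ with $\frac12\Pi(w^2)=\theta G_1+\partial G_2$. For $\ell=5$ they can be chosen so that $G_1\equiv E_2$ and $G_2\equiv2E_2\,V(\partial u)\pmod5$.
\end{lemma}

\begin{proof}
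The coefficient of $\zeta^0$ in $\frac12w^2$ is $\sum^*_{r>0}r^{-2}q^r(1-q^r)^{-2}=\theta G_1$, where
\begin{align*}
G_1:=-\frac1{24}+\sideset{}{^*}\sum_{r>0}\frac1{r^3}\frac{q^r}{1-q^r}.
\end{align*}
Let $R\ne0$ be a multiple of $\ell$. For $r+s=R$ we have
\begin{align*}
\frac1{(1-q^r)(1-q^s)}=\frac1{1-q^R}\left(\frac1{1-q^r}+\frac1{1-q^s}-1\right).
\end{align*}
We separate the constant term of the bracket and combine $r$ with $-r$ in the rest. This shows that the coefficient of $\zeta^R$ in $\frac12w^2$ is $R\,Y_R/(1-q^R)$, where
\begin{align*}
Y_R:=b_{|R|}+\sideset{}{^*}\sum_{r>0}\frac{2}{r(R^2-r^2)}\frac{q^r}{1-q^r},\qquad b_R:=\frac1{2R}\sideset{}{^*}\sum_{0<r<R}\frac1{r(R-r)}\quad(R>0).
\end{align*}
Now $1/(r(R-r))\equiv-r^{-2}-Rr^{-3}\pmod{R^2}$ in $\Z_\ell$, and $\sum^*_{0<r<R}r^{-3}\equiv0\pmod\ell$ by the symmetry $r\mapsto R-r$. Let $M=(\ell-1)\ell^N-2$ with $N$ large. The formula for sums of powers gives $\sum^*_{0<r<R}r^{-2}\equiv\sum_{0<r<R}r^M\equiv RB_M\pmod{\ell R}$, where $B_M$ is the Bernoulli number. By Kummer's congruence, $b_R\in\Z_\ell$ and
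\begin{align}\label{bR}
b_R\equiv-\tfrac12B_M\equiv-\tfrac13B_{\ell-3}\pmod\ell.
\end{align}
So we may take $G_2:=-G_1+\sum_{\ell\mid R\ne0}Y_R\zeta^R/(1-q^R)$.

For $\ell=5$ we have $r^{-3}\equiv r$ and $b_R\equiv\frac1{12}$. Hence $G_1\equiv-E_2/24\equiv E_2$ and $Y_R\equiv-2G_1$. The congruence for $G_2$ now follows from \eqref{logP}.
\end{proof}

Let $k=\ell^am$ with $\ell\nmid m$. Put $J_k^*:=J^k-VJ^{k/\ell}$ if $a\ge1$ and $J_k^*:=J^k$ if $a=0$, and define
\begin{align*}
g_{a,m}:=\ell^{-3a}J^{-m}\,\cC^aJ_k^*.
\end{align*}
Thus $g_{0,m}=1$, and
\begin{align}\label{dict}
\text{the coefficient of $q^\nu\zeta^r$ in $J^mg_{a,m}$ is }\pm\ell^{-3a}c\psi^*_{k,\beta}(n),\quad\text{where }\beta=\ell^ar,\ \ D=\ell^a\Big(\nu-\frac{r^2}{2m}\Big).
\end{align}
Every pair $(n,\beta)$ with $\ell^a\mid2\beta$ and $\ell^a\mid D$ occurs here.

\begin{proposition}\label{super}
Let $a\ge1$.
\begin{enumerate}
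\item If $\alpha\le a$, $\ell^a\mid2\beta$, and $\ell^\alpha\mid D$, then $c\psi^*_{k,\beta}(n)\equiv0\pmod{\ell^{2a+\alpha}}$.
\item For $1\le i\le a$ we have $\cC^iJ_k^*\equiv0\pmod{\ell^{2a+i}}$. In particular $g_{a,m}\in\cR$.
\item If $m\equiv m_0\pmod{\ell^b}$, then $g_{a,m}\equiv g_{a,m_0}\pmod{\ell^b}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi=VJ^{k/\ell}$. Then $J_k^*=\Phi\,(e^{kw}-1)$, $\theta\Phi=k\Phi\,V(\theta u)$, and $\partial\Phi=k\Phi\,V(\partial u)$. Lemma \ref{exact} gives
\begin{gather}
\Pi J_k^*=k^2\big(\theta(\Phi G_1)+\partial(\Phi G_2)\big)+k^3\Phi Z,\label{key}\\
Z:=\sum_{i\ge3}\frac{k^{i-3}}{i!}\Pi(w^i)-G_1V(\theta u)-G_2V(\partial u).\label{Z}
\end{gather}
For $i\ge4$ the numbers $\ell^{i-4}/i!$ are $\ell$-integral and tend to 0. So $Z$ is a convergent power series in $m$ with coefficients in $\cR$, and the terms with $i\ge4$ vanish modulo $\ell$.

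By \eqref{key}, the coefficient of $q^\nu\zeta^r$ in $J_k^*$ lies in the ideal $k^2(\nu,r,k)$ of $\Z_\ell$ whenever $\ell\mid r$. This proves (2). It also proves (1), because $D\equiv\nu\pmod{\ell^a}$ when $\ell^a\mid r$.

For (3), write $\Phi=\Omega\,V^aJ^m$ with $\Omega=\exp\big(m\sum_{i=1}^{a-1}\ell^{a-i}V^iw\big)$. Applying $\cC^a$ to \eqref{key}, we find
\begin{align}\label{gam}
g_{a,m}=m^2(\theta+m\,\theta u)\,\cC^a(\Omega G_1)+m^2(\partial+m\,\partial u)\,\cC^a(\Omega G_2)+m^3\,\cC^a(\Omega Z).
\end{align}
This is again a convergent power series in $m$ with coefficients in $\cR$.
\end{proof}

\subsection{Elliptic Functions of Level 5}

From here to the end of Section \ref{proofsharp} we take $\ell=5$ and write $\ord$ for the 5-adic order. Let
\begin{align*}
t=\frac{\eta(5\tau)^6}{\eta(\tau)^6},\qquad\omega=\frac{\eta(\tau)^5}{\eta(5\tau)},\qquad y=\frac{5E_2(5\tau)-E_2(\tau)}{4\omega},\qquad x=\frac{\wp}{\omega},
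\end{align*}
and let $\wp_1,\wp_2$ be the values of $\wp$ at $z=\frac15,\frac25$. We use the classical identities
\begin{gather}
y^2=1+22t+125t^2,\qquad\{\wp_1,\wp_2\}=\Big\{\omega\Big(-\frac{5y}{12}\pm\frac1{2\sqrt5}\Big)\Big\},\label{id1}\\
E_4=\omega^2(1+250t+3125t^2),\qquad E_6=y\omega^3(1-500t-15625t^2).\label{id2}
\end{gather}
They amount to identities between holomorphic forms of weight at most 6 on $\Gamma_0(5)$, possibly with quadratic character, so they can be checked from the coefficients through $q^3$. Comparing divisors and leading terms at $z=0$, we also get
\begin{align}\label{kappa}
\kappa:=e^{-5w}=\frac{VJ}{J^5}=\frac{5(\wp-\wp_1)(\wp-\wp_2)}{\omega^2}=5\Big(x+\frac{5y}{12}\Big)^2-\frac14.
\end{align}

The function $t$ is a Hauptmodul for $\Gamma_0(5)$ with its pole at the cusp 0, and $\omega$ vanishes only at that cusp. The weight 2 form $y\omega$ has simple zeros at the elliptic points and no other zeros, and every form of weight $2$ modulo $4$ vanishes there. Therefore a weakly holomorphic form of weight $2i$ on $\Gamma_0(5)$, with rational coefficients and no pole at $\infty$, lies in
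\begin{align}\label{forms}
\omega^i\Q[t]\quad(i\text{ even}),\qquad y\omega^i\Q[t]\quad(i\text{ odd}).
\end{align}

The ring $\cA=\Q[t,x,y]$ has the basis $x^iy^\epsilon t^j$ with $i,j\ge0$ and $\epsilon\in\{0,1\}$. Let $\cA^+$ be the subring spanned by the basis elements with $i+\epsilon$ even. For $0\le\rho\le3$ define
\begin{align}\label{vrho}
\deg(x^iy^\epsilon t^j):=\frac i6+\frac\epsilon2+j,\qquad v_\rho\Big(\sum_\mu c_\mu\mu\Big):=\inf_\mu\,(\ord c_\mu-\rho\deg\mu).
\end{align}
We record three properties.
\begin{itemize}
\item By \eqref{id1}, $v_\rho(fg)\ge v_\rho(f)+v_\rho(g)$. For $0<\rho<3$ equality holds, since $22t$ is then the only dominant term of $y^2$. Thus $v_{5/2}$ is a valuation.
\item The number $v_\rho(f)$ is a concave function of $\rho$.
\item The number $v_0(f)$ is the least order of a Fourier coefficient of $f$. Indeed, the basis stays independent modulo 5, because $1+2t$ is not a square in $\mathbb F_5(t)$ and $x|_{q=0}=\frac1{12}+\zeta/(1-\zeta)^2$ is not constant.
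\end{itemize}

For $0\le b,c\le4$, a prime on a function will denote the substitution $(\tau,z)\mapsto\big(\frac{\tau+24b}5,\frac{z+c}5\big)$. Then $\cC f$ is the mean of the 25 functions $f'$, and $Uf$ is the mean of 5 of them. Fix an extension $v$ of $v_{5/2}$ to the field of all meromorphic functions of $(\tau,z)$ which are algebraic over $\Q(t,x,y)$.

\begin{lemma}\label{conj}
We have $v(t')=-\frac12$, $v(y')=-\frac14$, and $v(x')\ge-\frac1{12}$.
\end{lemma}

\begin{proof}
Let $s=(\eta(25\tau)/\eta(\tau))'$. Then $tt'=s^6$, and the modular equation of degree 5 \cite{Watson} reads
\begin{align*}
s^5=t\,(1+5s+15s^2+25s^3+25s^4).
\end{align*}
As $v(t)=-\frac52$, its Newton polygon gives $v(s)=-\frac12$. Hence $v(t')=-\frac12$, and $v(y')=-\frac14$ by \eqref{id1}. Since $\omega^6=\eta^{24}/t$, we have $(\omega/\omega')^6=t'^5/t$, so $v(\omega/\omega')=0$.

For $x'$ we use the transformation formula of order 5 for $\wp$ (V\'elu's formula),
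\begin{align*}
25\,V\wp=\wp+\sum_{j=1}^2\left(\frac{6\wp_j^2-E_4/24}{\wp-\wp_j}+\frac{4\wp_j^3-E_4\wp_j/12+E_6/216}{(\wp-\wp_j)^2}\right).
\end{align*}
Put $Q:=\kappa^2\,V\wp/\omega$. By \eqref{kappa}, $\omega^5Q$ is a polynomial of weight 10 in $\wp,\wp_1,\wp_2,E_4,E_6$ over $\Z[1/6]$, symmetric in $\wp_1,\wp_2$ and monic of degree 5 in $\wp$. So $Q\in\cA$. By \eqref{id1} and \eqref{id2}, each of these five quantities $f$, of weight $2i$, satisfies $v_3(f/\omega^i)\ge-i/2$; here we allow coefficients in $\Q(\sqrt5)$. Thus $v_3(Q)\ge-\frac52$. Also $v_0(Q)\ge0$, since $Q\in\cR$. Concavity gives $v_{1/2}(Q)\ge-\frac5{12}$, so the coefficient $Q_i\in\Q[t,y]$ of $x^{5-i}$ in $Q$ has $v(Q_i')\ge-i/12$.

Since $(V\wp)'=\wp$, we have
\begin{align*}
x'^5+Q_1'x'^4+\dots+Q_5'=x\,\frac{\omega}{\omega'}\,\kappa'^2.
\end{align*}
In particular $x'$ is algebraic over $\Q(t,x,y)$. Suppose that $v(x')<-\frac1{12}$. Then the left side has valuation $5v(x')$, and \eqref{kappa} gives $5v(x')\ge-\frac5{12}+\min(0,\,2+4v(x'))$. Either value of the minimum contradicts $v(x')<-\frac1{12}$.
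\end{proof}

\begin{lemma}\label{Cest}
If $f\in\cA^+$, then $\cC f\in\cA^+$ and $v_{5/2}(\cC f)\ge v_{1/2}(f)-2$.
\end{lemma}

\begin{proof}
Regard $f$ as a function of the curve $\mathcal E=\mathbb C/(\Z+\tau\Z)$, the subgroup $C=\langle\frac15\rangle$, and the point $z$. Then $25\,\cC f$ is the sum of $f(\mathcal E/C_1,\mathcal E[5]/C_1,z_1)$ over the subgroups $C_1\ne C$ of order 5 and the preimages $z_1$ of $z$ under the dual isogeny. So $\cC f$ is an even elliptic function of $z$, invariant under $\Gamma_0(5)$, with poles only at lattice points. It is therefore a polynomial in $\wp$, and the coefficient of $\wp^i$ is a weakly holomorphic form of weight $-2i$. These coefficients have no pole at $\infty$, since $\cC f$ stays bounded as $\tau\to i\infty$ for each fixed $z\in(0,1)$. As $\cC f$ has a rational expansion, \eqref{forms} gives $\cC f\in\cA^+$. The estimate holds because $v(f')\ge v_{1/2}(f)$ by Lemma \ref{conj}.
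\end{proof}

Let $\widehat\cA$ be the completion of $\cA^+$ with respect to $v_{1/2}$. Fourier expansion embeds it in $\cR[1/5]$, and Lemma \ref{Cest} extends to it by continuity. The point of the next bound is that it does not depend on $a$.

\begin{proposition}\label{uniform}
For all $a\ge0$ and all $m$ prime to 5, we have $g_{a,m}\in\widehat\cA$, $v_0(g_{a,m})\ge0$, and $v_{5/2}(g_{a,m})\ge-\frac{15}4$. The degree of $g_{a,m}$ in $x$ is at most $m/2$.
\end{proposition}

\begin{proof}
We may assume $a\ge1$. By \eqref{kappa}, $v_{1/2}(\kappa-1)\ge\frac56$. Hence $\kappa^{-1}$ and $w=-\frac15\log\kappa$ lie in $\widehat\cA$, with $v_{1/2}(\kappa^{-1})\ge0$ and $v_{1/2}(w)\ge-\frac16$. Put
\begin{align*}
h_0:=5^{-2a}(e^{kw}-1-kw),\qquad h_i:=5^{-2a-i}J^{-k/5^i}\,\cC^iJ_k^*\quad(1\le i\le a).
\end{align*}
Then $v_{1/2}(h_0)\ge-\frac13$ and $h_a=g_{a,m}$. Since $\cC w=0$,
\begin{align*}
h_1=\tfrac15\,\cC h_0,\qquad h_{i+1}=\tfrac15\,\cC\big(\kappa^{-k/5^{i+1}}h_i\big)\quad(1\le i<a).
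\end{align*}
Suppose that $v_{1/2}(h_i)\ge-\frac34$ for some $0\le i<a$. Lemma \ref{Cest} gives $v_{5/2}(h_{i+1})\ge-\frac{15}4$, and Proposition \ref{super}(2) gives $v_0(h_{i+1})\ge0$. By concavity,
\begin{align*}
v_{1/2}(h_{i+1})\ge\tfrac45v_0(h_{i+1})+\tfrac15v_{5/2}(h_{i+1})\ge-\tfrac34.
\end{align*}
The two bounds follow by induction.

Let $g$ be the part of $g_{a,m}$ of degree greater than $m/2$ in $x$. The coefficient of each power of $q$ in $J^mg_{a,m}$ is a Laurent polynomial in $\zeta^{1/2}$. The same is true of $J^mx^i$ for $i\le m/2$, and hence of $J^mg$. If $g\ne0$, scale it so that $v_0(g)=0$, reduce modulo 5, and take the lowest power of $q$. We find that $(1-\zeta)^m$ times a polynomial of degree greater than $m/2$ in $\zeta/(1-\zeta)^2$ has no pole at $\zeta=1$. This is impossible.
\end{proof}

\subsection{Two Modules}

Now let $m\in\{1,2\}$. For $m=1$ put $F=1/\eta$. For $m=2$ let $F=(F_0,F_1)$ with $F_\beta=\sum_nc\psi_{2,\beta}(n)q^D$, that is,
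\begin{align*}
F_0=\frac1{\eta^2}\sum_{r\text{ odd}}q^{r^2/4},\qquad F_1=\frac1{\eta^2}\sum_{r\text{ even}}q^{r^2/4}.
\end{align*}
In both cases $F$ is a vector-valued form of weight $-\frac12$ on $\mathrm{SL}_2(\Z)$, and its multiplier matrices have entries in $\Z[\frac12,e^{\pi i/12}]$; see \cite[Example 1.2]{ChenZhu}. The derivative $\delta F:=\theta F+E_2F/24$ has weight $\frac32$ and the same multiplier. For $m=1$ it is zero. For $m=2$ the determinant
\begin{align}\label{wronsk}
F_0\,\delta F_1-F_1\,\delta F_0=-\tfrac12\eta^2
\end{align}
is identified by its weight 1 and its leading term $-\frac12q^{1/12}$.

Put $\widetilde F=y\omega^{-1}\delta F$ and $\widehat F=y\omega^{-1}V\delta F$, and define
\begin{align*}
\cM_0:=\Q[t]F+\Q[t]\widetilde F,\qquad\cM_1:=\Q[t]\,VF+\Q[t]\widehat F.
\end{align*}
We assign the degrees
\begin{align*}
\deg t^jF=j,\qquad\deg t^j\widetilde F=j+\tfrac23,\qquad\deg t^jVF=j-\tfrac16,\qquad\deg t^j\widehat F=j+\tfrac76,
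\end{align*}
and define $v_\rho$ on each module as in \eqref{vrho}. The degrees are distinct, so we index coordinates by degree. For $m=1$ the elements $t^j\widetilde F$ and $t^j\widehat F$ are omitted, and their coordinates are taken to be 0.

\begin{lemma}\label{Uest}
The operator $T:=\frac15U$ maps $\cM_0$ to $\cM_1$ and $\cM_1$ to $\cM_0$. For $H$ in either module,
\begin{align*}
v_{5/2}(TH)\ge v_{1/2}(H)-\tfrac{25}{12}.
\end{align*}
\end{lemma}

\begin{proof}
We give the argument for $m=2$. For $m=1$, delete the terms involving $\delta F$.

We have $U(A_1VF+A_2V\delta F)=U(A_1)F+U(A_2)\delta F$, so $U\cM_1\subset\cM_0$ by \eqref{forms}.

For the other inclusion, note that $V^2F$ and $F$ have the same multiplier on $\Gamma_0(25)$. Indeed, $\eta(25\tau)/\eta(\tau)$ is invariant under this group. Also $\sum_{r\equiv\mu\,(2)}q^{25r^2/4}$ is the mean of the index 1 theta function $\sum_{r\equiv\mu\,(2)}q^{r^2/4}\zeta^r$ over $z\in\frac15\Z/\Z$, and $\Gamma_0(25)$ permutes these five points with no additional automorphy factor. By \eqref{wronsk}, any $H\in\cM_0$ can thus be written as $A_1V^2F+A_2V^2\delta F$, where $A_1,A_2$ are weakly holomorphic of weights $0,-2$ on $\Gamma_0(25)$. By Cramer's rule their orders at $\infty$ are at least $\frac16-\frac{25}{12}-\frac{25}{12}=-4$. So $UA_1$ and $UA_2$ are forms on $\Gamma_0(5)$ with no pole at $\infty$, and $UH=U(A_1)VF+U(A_2)V\delta F\in\cM_1$.

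For the estimate, let $\tilde v$ be any valuation on the functions algebraic over $\Q(t)$ which extends $\ord$ and has $\tilde v(t)=-\rho$, with $\rho\in\{\frac12,\frac52\}$. For a vector, let $\tilde v$ denote the minimum over the components. The modular invariant satisfies
\begin{align*}
j(\tau)=\frac{(1+250t+3125t^2)^3}{t},\qquad j(5\tau)=\frac{(1+10t+5t^2)^3}{t^5},
\end{align*}
so $\tilde v\ge0$ on both of these functions.

The components of $\eta F$ and $\eta^{-3}\delta F$ are modular functions without poles in the upper half-plane, and all their transforms under $\mathrm{SL}_2(\Z)$ have expansions over $\Z[\frac16,e^{\pi i/12}]$. They are therefore integral over $\Z[\frac16,j(\tau)]$. By \eqref{wronsk}, the matrix with columns $\eta F$ and $\eta^{-3}\delta F$ is invertible over the valuation ring of $\tilde v$, and so is its image under $V$. Now $\tilde v(y)=-\rho/2$, and
\begin{align*}
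\eta\widetilde F=yt^{1/6}\cdot\eta^{-3}\delta F,\qquad\eta\,VF=t^{-1/6}\,V(\eta F),\qquad\eta\widehat F=yt^{2/3}\,V(\eta^{-3}\delta F).
\end{align*}
It follows that $\tilde v(\eta H)\ge v_\rho(H)$ on both modules, with equality if $\tilde v$ agrees with $v_\rho$ on $\Q[t]$.

We apply this to $v$, and also to $f\mapsto v(f')$, for which $\rho=\frac12$ by Lemma \ref{conj}. Since $(\eta/\eta')^6=t'$, we get
\begin{align*}
v_{5/2}(TH)=v\Big(\frac1{25}\sum_{b=0}^4\frac{\eta}{\eta'}\,(\eta H)'\Big)\ge-2-\frac1{12}+v_{1/2}(H).
\end{align*}
This is the stated bound.
\end{proof}

Lemma \ref{Uest} extends by continuity to the completions with respect to $v_{1/2}$. Let $\cS$ be the set of $H$ in the completion of $\cM_0$ with $v_0(H)\ge0$ and $v_{5/2}(H)\ge-\frac{15}4$. For $H\in\cS$ we write $c_d$, $c^{(1)}_d$, $c^{(2)}_d$ for the coordinates of $H$, $TH$, $T^2H$.

\begin{proposition}\label{loop}
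If $H\in\cS$, then $TH$ has coordinates in $\Z_5$, and $T^2H\in\cS$.
\end{proposition}

\begin{proof}
By concavity $v_{1/2}(H)\ge-\frac34$, so Lemma \ref{Uest} gives $\ord c^{(1)}_d\ge\frac52d-\frac{17}6$. Orders are integers. Hence $\ord c^{(1)}_{5/6}\ge0$ and $\ord c^{(1)}_{7/6}\ge1$, while $\ord c^{(1)}_d-\frac d2\ge\frac56$ for $d\ge\frac{11}6$.

The only negative exponent which can occur in $H$ is $-m/24$, and $U$ removes it. So $TH$ has no pole at $\infty$, which means that $c^{(1)}_{-1/6}=c^{(1)}_{7/6}/24$. Thus
\begin{align}\label{TH}
TH=c^{(1)}_{5/6}\,tVF+c^{(1)}_{7/6}\big(\widehat F+\tfrac1{24}VF\big)+W,\qquad v_{1/2}(W)\ge\tfrac56,
\end{align}
where $W$ involves only degrees $d\ge\frac{11}6$. In particular $TH$ is integral and $v_{1/2}(TH)\ge-\frac5{12}$.

A second use of Lemma \ref{Uest} gives $\ord c^{(2)}_d\ge\frac52d-\frac52$. This exceeds $-1$ for $d\ge\frac23$, so those coordinates are integral. Finally $c^{(2)}_0=c^{(2)}_{2/3}/24$, because $T^2H$ has no pole at $\infty$.
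\end{proof}

\subsection{Completion of the Proof}

For $m\in\{1,2\}$ and $k=5^am$, let $H_{a,m}$ be the vector with components
\begin{align*}
5^{-3a}\sum_{5^a\mid D}c\psi^*_{k,\beta}(n)\,q^{D/5^a},
\end{align*}
where $\beta=k/2$ if $m=1$, and $\beta=0,k/2$ if $m=2$. By Proposition \ref{uniform} we can write $g_{a,m}=A(t)+xyB(t)$, with $B=0$ if $m=1$. From \eqref{heat} we have
\begin{align*}
\big(\theta-\tfrac14\partial^2+\tfrac1{24}E_2\big)J^2=-\tfrac12\wp J^2.
\end{align*}
Thus multiplying $J^2=\sum_r(-1)^{r+1}F_{r\bmod2}\,q^{r^2/4}\zeta^r$ by $\wp$ replaces $F$ with $-2\delta F$. Hence
\begin{align}\label{Ham}
H_{a,m}=A(t)F-2B(t)\widetilde F.
\end{align}
As $\deg xy=\deg\widetilde F$, Proposition \ref{uniform} shows that $H_{a,m}\in\cS$. By Proposition \ref{loop}, $U^bH_{a,m}\equiv0\pmod{5^b}$ for all $b\ge0$. Every $\beta$ with $5^a\mid2\beta$ is congruent to $0$ or $k/2$ modulo $k$, so this proves \eqref{cong} for $m\in\{1,2\}$ and $\alpha\ge a$.

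Now let $m$ be arbitrary. If $\alpha\le a$, we use Proposition \ref{super}(1). If $\alpha=a+b$ with $b\ge1$, the hypothesis says that $m\equiv m_0\pmod{5^b}$ with $m_0\in\{1,2\}$. By Proposition \ref{super}(3), or trivially if $a=0$, Lemma \ref{transfer} applies to $g_{a,m}$ and $g_{a,m_0}$ with $\gamma(i)=i$. In view of \eqref{dict}, this proves Theorem \ref{main}.

The first assertion of Corollary \ref{tower} is the case $m=2$. For the second, let $m\in\{1,2\}$, $\alpha>a$, and $5^\alpha\mid D$. Then $5^a\mid n$, and
\begin{align}\label{telescope}
c\psi_{k,\beta}(n)=\sum_{i=0}^ac\psi^*_{k/5^i,\,\beta/5^i}(n/5^i).
\end{align}
The $i$th term has $D/5^i$ in place of $D$, so it is divisible by $5^{2a+\alpha-3i}$, and hence by $5^{\alpha-a}$. \qed

\section{Proofs of Theorems \ref{sharp} and \ref{nec}}\label{proofsharp}

\subsection{Proof of Theorem \ref{sharp}}

Let $m\in\{1,2\}$. Congruences in this subsection are modulo 5 unless stated otherwise, and congruences in the modules refer to coordinates. Put
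\begin{align*}
H^\circ:=3tF\quad(m=1),\qquad H^\circ:=F+4\widetilde F+2tF\quad(m=2).
\end{align*}

\begin{lemma}\label{start}
For every $a\ge1$ we have $H_{a,m}\equiv H^\circ$.
\end{lemma}

\begin{proof}
Write $E=E_2$. We have $\omega\equiv E_4\equiv1$, $y\equiv E_6\equiv UE\equiv E$, and $E^2\equiv1+2t$. Ramanujan's identity $12\theta E=E^2-E_4$ gives $\theta E\equiv3E^2-3$ and $U(E^2)\equiv1$. From \eqref{logP} and \eqref{heat} we obtain
\begin{gather*}
w\equiv\partial^4u\equiv-(\wp^2+1),\qquad\theta u+2(\partial u)^2\equiv2\wp,\\
\partial^2(\wp^i)\equiv i(4i+2)\wp^{i+1}+i(2i-1)\wp^{i-1}+i(i-1)E\wp^{i-2}.
\end{gather*}
The last formula gives
\begin{align*}
\partial^2(\wp^2+1)^3&\equiv\wp^7+2\wp^5+4\wp^3+E\wp^2+3\wp+E,\\
\partial^4(\wp^2+1)^3&\equiv\wp^6+2E\wp^5+3\wp^4+3\wp^2+2E^2+3.
\end{align*}
Since $\Pi\equiv1-\partial^4$, we get $\Pi(w^3)\equiv2E\wp^5+2E^2+2$. As $\wp^5\equiv V\wp$, it follows that $\cC(w^3)\equiv2E\wp+4$.

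Lemma \ref{exact} and \eqref{Z} now give $\cC Z\equiv\cC(w^3)-2E\wp\equiv4$, $\cC^aG_1\equiv E$, and $\cC^aG_2\equiv2E\,\partial u$. For the last of these we use $\Pi\partial u=V\partial u$. Since $\Omega\equiv1$, equation \eqref{gam} becomes
\begin{align*}
g_{a,m}\equiv m^2(\theta E+2E\,\partial^2u)+m^3(2E\wp+4)\equiv m^2(4E^2-3-2E\wp)+m^3(2E\wp+4).
\end{align*}
Thus $g_{a,1}\equiv3t$ and $g_{a,2}\equiv1+2t-2xy$. Now apply \eqref{Ham}.
\end{proof}

\begin{lemma}\label{step}
For $H\in\cS$ put $\lambda=\lambda(H):=2c_0+c_1$. Then $TH\equiv3\lambda\,tVF$ if $m=1$, and $TH\equiv2\lambda\,tVF$ if $m=2$. In both cases $T^2H\equiv3\lambda H^\circ$.
\end{lemma}

\begin{proof}
We determine $c^{(1)}_{5/6}$ modulo 5 and $c^{(1)}_{7/6}$ modulo 25. The part of $H$ of degree at least 2 has $v_{1/2}\ge\frac14$, so by Lemma \ref{Uest} it contributes to neither. Also $5\mid c_{5/3}$, by the definition of $\cS$. We use $t=q+6q^2+27q^3+98q^4+315q^5+\cdots$.

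For $m=1$, the coefficients of $q^{95/24}$ in $F$ and $tF$ are 5 and 140. So $c^{(1)}_{5/6}\equiv c_0+28c_1\equiv3\lambda$.

For $m=2$ we have the expansions
\begin{align*}
F_0&=2q^{1/6}(1+2q+6q^2+12q^3+25q^4+\cdots),\\
F_1&=q^{-1/12}(1+4q+9q^2+20q^3+\cdots),\\
24\widetilde F_0&=2q^{1/6}(5+114q+1457q^2+13190q^3+94125q^4+\cdots),\\
24\widetilde F_1&=q^{-1/12}(-1+52q+1200q^2+13700q^3+\cdots).
\end{align*}
They give the following coefficients.
\begin{align*}
\begin{array}{l|cccc}
&F&24\widetilde F&tF&24t\widetilde F\\\hline
q^{25/6}\text{ in component }0&50&188250&400&51000\\
q^{35/12}\text{ in component }1&20&13700&60&1485
\end{array}
\end{align*}
By \eqref{TH}, the coefficient of $q^{5/6}$ in component 0 of $TH$ equals $\frac12c^{(1)}_{7/6}$, and that of $q^{7/12}$ in component 1 is congruent to $c^{(1)}_{5/6}$. Hence
\begin{align*}
c^{(1)}_{5/6}\equiv4c_0+12c_1\equiv2\lambda\pmod5,\qquad c^{(1)}_{7/6}\equiv20c_0+160c_1\equiv10\lambda\pmod{25}.
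\end{align*}
This proves the statements about $TH$.

Now apply $T$ to \eqref{TH}. We have $v_{5/2}(TW)\ge-\frac54$, and $TW$ has no pole at $\infty$, so $TW\equiv0$. Next, $T(tVF)=\frac15U(t)F$ has $v_{5/2}\ge-\frac52$, so it is congruent to $63tF$. Finally $U\widehat F=U(y/\omega)\,\delta F\equiv\widetilde F$, because $y/\omega\equiv E_2\equiv UE_2$. Therefore
\begin{align*}
T^2H\equiv3c^{(1)}_{5/6}\,tF+\tfrac15c^{(1)}_{7/6}\,(\widetilde F-F)\equiv3\lambda H^\circ
\end{align*}
for both values of $m$.
\end{proof}

We have $\lambda(F)=2$, and $\lambda(H^\circ)$ is 3 or 4. Since $H_{0,m}=F$, Lemmas \ref{start} and \ref{step} show that $T^bH_{a,m}$ is congruent to a unit multiple of $tVF$ or of $H^\circ$ whenever $a+b\ge1$. No component of these two vectors vanishes modulo 5; for $m=2$ we have $H^\circ\equiv(2q^{1/6}+\cdots,\,3q^{11/12}+\cdots)$. This proves the statement about $c\psi^*$ for $\alpha\ge a$.

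If $1\le\alpha<a$, take $\beta\in\{0,k/2\}$ and $n=5^\alpha$, so that $\nu=n+k/12$ and $D$ have order $\alpha$. By \eqref{key}, the number $\pm c\psi^*_{k,\beta}(n)$ is congruent modulo $5^{3a}$ to $k^2\nu$ times the coefficient of $q^\nu\zeta^\beta$ in $\Phi G_1$. Since $\Phi G_1\equiv E_2V^aJ^m$ and $n<5^a$, this coefficient is congruent to $\pm1$ or $\pm2$. So $c\psi^*_{k,\beta}(n)$ has order exactly $2a+\alpha$.

For the statement about $c\psi$, note that the terms with $i<a$ in \eqref{telescope} are divisible by $5^{\alpha-a+3}$. By the case $a=0$, the term $i=a$ has order exactly $\alpha-a$ for some $n$. \qed

\subsection{Proof of Theorem \ref{nec}}

By Proposition \ref{super}, Lemma \ref{transfer}, and \eqref{dict}, membership of $\cK_b$ depends only on $m$ modulo $5^b$.

Let $\xi\in\Z_5$ be the solution of $(\xi-\frac12)^2=\frac16$ with $\xi\equiv2\pmod5$. Write $[s]_b$ for the least nonnegative residue of $s$ modulo $5^b$. We claim that
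\begin{align}\label{carry}
m\in\cK_b\quad\Longrightarrow\quad[\xi m]_b>[m]_b.
\end{align}
We may assume $m<5^b$. Suppose that $j:=[\xi m]_b\le m$. Both $j$ and $m-j$ are prime to 5. Take $R=5^aj$, $\beta=R-k/2$, and $n=0$. Then $5^{a+b}\mid D$ and $c\psi_{k,\beta}(0)=\binom kR$. If $a\ge1$, pairing $r$ with $R-r$ gives Jacobsthal's congruence in the form
\begin{align*}
\binom kR\bigg/\binom{k/5}{R/5}=\sideset{}{^*}\prod_{0<r<R/2}\Big(1+\frac{k(k-R)}{r(R-r)}\Big)\equiv1+k(k-R)R\,b_R\pmod{5^{4a}},
\end{align*}
and $b_R$ is a unit by \eqref{bR}. Thus for every $a\ge0$, Kummer's theorem on carries gives
\begin{align*}
\ord c\psi^*_{k,\beta}(0)=3a+\ord\binom mj\le3a+b-1.
\end{align*}
This contradicts \eqref{cong} with $\alpha=a+b$, and \eqref{carry} follows.

For $b=1$, \eqref{carry} excludes $m\equiv3,4\pmod5$, and Theorem \ref{main} covers the classes 1 and 2.

Now let $0<m<5^b$. If $m\notin\cK_b$, then no lift of $m$ lies in $\cK_{b+1}$. If $m\in\cK_b$, write $[\xi m]_{b+1}=[\xi m]_b+5^bd$. For $0\le e\le4$ we have
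\begin{align*}
[\xi(m+5^be)]_{b+1}=[\xi m]_b+5^b[d+2e]_1.
\end{align*}
So \eqref{carry} allows $m+5^be\in\cK_{b+1}$ only if $[d+2e]_1\ge e$. For each $d\in\{0,\dots,4\}$, exactly three values of $e$ satisfy this. \qed

\section{Analogous Examples in the Literature}\label{analog}

Lemma \ref{transfer} applies to any family which is known for all $\beta$ at once.

\begin{corollary}\label{others}
Let $\alpha\ge1$, and let $\ell$, $k_0$, $\gamma(\alpha)$ be given by a column of the table
\begin{align*}
\begin{array}{c|ccccc}
\ell&5&5&7&7&11\\\hline
k_0&1,2,7,11&3&1,5,11&4&1,5,7\\
\gamma(\alpha)&\alpha&\lfloor\alpha/2\rfloor&\lfloor\alpha/2\rfloor+1&\lceil\alpha/2\rceil&\alpha
\end{array}
\end{align*}
If $k\equiv k_0\pmod{\ell^\alpha}$, then $c\psi_{k,\beta}(n)\equiv0\pmod{\ell^{\gamma(\alpha)}}$ for all $\beta$ and $n$ with $\ell^\alpha\mid D$.
\end{corollary}

\begin{proof}
Set $\gamma(0)=0$. By Lemma \ref{transfer} with $g=g_0=1$, it suffices to know the statement for $k=k_0$ and all $\alpha$. For $k_0=1$ it is due to Watson \cite{Watson} and Atkin \cite{Atkin}. For $k_0=2,3,4$ it is Theorem \ref{old}, \cite[Theorem 1.4]{ChenZhu}, and \cite[Theorem 1.1]{WW}, respectively. For $k_0=5,7,11$, Chen \cite[Theorem 3.1]{Chen} proved that $c\psi_{k_0,\beta}(n)=k_0\,p(k_0D+\frac1{24})$ for $0<\beta<k_0/2$. Kolitsch \cite{Kol89,Kol91} proved the same formula for $\beta=k_0/2$, with the additional term $p(D/k_0+\frac1{24})$. These three cases therefore follow from the case $k_0=1$.
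\end{proof}

For $\alpha=1$ we recover the eight residue classes in Chen's classification \cite[Theorem 1.1]{Chen}.

\section{Further Work}\label{further}

Our results leave three questions open.
\begin{enumerate}
\item For which $k$ does \eqref{cong} hold for all $\alpha$ and all admissible $\beta$? It holds for $k=5^a$ and $k=2\cdot5^a$, and by Corollary \ref{others} for $k=7$ and $k=11$. Theorem \ref{nec} confines any further examples to a thin set, but does not rule them out.
\item Proposition \ref{super} holds at every prime $\ell\ge5$. What are the exact analogues of Theorems \ref{main} and \ref{sharp} for $7^a$, $4\cdot7^a$, and $11^a$ colors?
\item When $25\mid k$, the number $D$ can be divisible by 5 even though $5^a\nmid2\beta$. What are the exact moduli for these $\beta$?
\end{enumerate}

\end{document}
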